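\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\dual}{\sharp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\InfD}{\mathsf{D}^\infty}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\rbar}{\overline{B}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\begin{center}
{\Large \bf Koszul Equivalences from a Semifree Filtration}
\end{center}
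\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{100mm}
\textbf{Abstract}
\medskip

\footnotesize
We give a short proof of the Koszul duality of Lu, Palmieri, Wu and Zhang: an Adams connected $A_\infty$-algebra $A$ is quasi-isomorphic to its double Koszul dual, and perfect $A$-modules correspond to modules with finite-dimensional cohomology over its Koszul dual $E$. Both statements follow from the observation that the powers of the augmentation ideal of $A$ make the dual bar construction of a module semifree over $E$. Cobar constructions, replacement by DG algebras, Morita theory and minimal resolutions are not needed.

The double duality theorem was originally stated whenever $E$ is locally finite. It is false in that generality, and we prove a corrected version. The BGG correspondence is obtained as an application.

\bigskip
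\noindent\textit{MSC}: 16E45, 16S37, 18G70

\bigskip
\noindent\textit{Keywords.} $A_\infty$-algebra, Koszul duality, bar construction, semifree module, derived equivalence
\end{minipage}
\end{center}

\bigskip

\section*{Introduction}

Koszul duality recovers an algebra and its modules from the extensions of the trivial module. Lu, Palmieri, Wu and Zhang \cite{LPWZ} extended the duality of Beilinson, Ginzburg and Soergel \cite{BGS} to Adams connected $A_\infty$-algebras. Their main result has two halves, one for algebras and one for modules. The purpose of this paper is to derive both directly from the bar construction.

Let $A=k\oplus I$ be an augmented $A_\infty$-algebra over a field $k$. Its Koszul dual $E(A)$ is the graded dual of the bar construction $BA$. We call $A$ \emph{separated} if the powers of $I$, formed with all the multiplications $m_n$ for $n\geq 2$, have zero intersection (Definition~\ref{def:sep}).

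\begin{maintheorem}\label{thmA}
Let $A$ be a separated augmented $A_\infty$-algebra with $E(A)$ locally finite, for instance an Adams connected $A_\infty$-algebra. Then there is a natural quasi-isomorphism of $A_\infty$-algebras $A\to E(E(A))$.
\end{maintheorem}

See Theorem~\ref{thm:double}. In \cite[Theorem A]{LPWZ} this is asserted without the word ``separated.'' That assertion cannot be proved, because $A=k\times k$ is a counterexample (Example~\ref{ex:kk}). The argument given there identifies $E(E(A))$ with the cobar construction on $BA$, which requires $E(E(A))$ to be locally finite as well. Booth \cite[Section 4.1]{Bo} pointed out this gap. He calls the original statement true, but the example shows that the locality hypothesis on $H^0A$ in his own version \cite[Theorem D]{Bo} has to be kept.

Theorem~\ref{thmA} covers every algebra for which the original argument is valid, as well as the strongly locally finite and weakly Adams connected algebras to which it is applied in \cite{LPWZ} (Lemma~\ref{lem:cases}). For singly graded minimal algebras with locally finite Koszul dual, separatedness is also necessary (Proposition~\ref{prop:nec}).

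The half for modules needs no correction.

\begin{maintheorem}\label{thmB}
Let $A$ be an Adams connected $A_\infty$-algebra and put $E=E(A)$. The bar construction $M\mapsto M\otimes BA$ is a triangulated equivalence $\InfD_{\per}(A)\cong\InfD_{\fd}(E)$.
\end{maintheorem}

See Theorem~\ref{thm:equiv}. This is \cite[Theorem B]{LPWZ} without its assumption that $HE$ be finite-dimensional. Passing to quotients gives the Bern\v{s}te{\u\i}n-Gel'fand-Gel'fand (BGG) correspondence of \cite[Theorem C]{LPWZ}; the terms are recalled in Section~\ref{sec:bgg}.

\begin{maintheorem}\label{thmC}
If, in addition, $A$ is noetherian Artin-Schelter regular, then $\dim HE<\infty$ and $\InfD(\proj A)\cong\underline{\InfD_{\fg}}(E)$ as triangulated categories.
\end{maintheorem}

The proofs rest on Proposition~\ref{prop:key}: if $N$ is separated and $N\otimes BA$ is locally finite, then the dual of $N\otimes BA$ is semifree over $E$. Taking $N=I$ gives Theorem~\ref{thmA}, and taking $N=A$ gives Theorem~\ref{thmB}. The only acyclicity computation in either proof is that removing an end letter from a nonempty word is a bijection.

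For comparison, the original proof of Theorem~\ref{thmA} quotes the bar-cobar resolution theorem for $A_\infty$-algebras from \cite{Le}. The original proof of Theorem~\ref{thmB} then uses Theorem~\ref{thmA}, the comparison of $A_\infty$-modules with DG modules over the enveloping algebra, equivalences induced by balanced bimodules, and a construction of minimal semifree resolutions \cite[Sections 3--7]{LPWZ}. None of these is used in our proof of Theorem~\ref{thmB}. Later treatments of singly graded DG algebras use spectral sequence comparisons for twisted tensor products (Avramov \cite{Av}) or $t$-structures and weight structures (Fushimi \cite{Fu}). We need neither.

The ingredients are classical; our contribution is the direct route and the formulation in terms of separatedness. Koszul duality for DG modules goes back to Keller \cite[Section 10]{Ke94}. The passage from modules to comodules over $BA$ is developed in \cite{Le,Po}, and its dual form in \cite[Appendix A]{VdB}. Closest in method is \cite{Av}, where comodules are dualized and semifreeness is deduced from degree bounds. That the bar construction of a connected DG tensor algebra computes its indecomposables is standard \cite[Section 19]{FHT}. The map in Theorem~\ref{thmA} comes from the self-adjointness of Koszul duality, as in \cite[Section 3.1]{Lu}.

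There are two parts. Part 1 recalls the bar construction in Section~\ref{sec:back} and proves Theorem~\ref{thmA} in Section~\ref{sec:double}. Part 2 proves Theorem~\ref{thmB} in Section~\ref{sec:equiv} and Theorem~\ref{thmC} in Section~\ref{sec:bgg}.

\part{Duality for algebras}

\section{Background on bar constructions}\label{sec:back}

This section fixes notation and proves the two standard lemmas that we need. The definitions are those of \cite{Ke01,LPWZ}, written in coalgebra form.

\subsection{Conventions}

Vector spaces are $\Z\times\Z$-graded. The first degree $|v|$ governs Koszul signs, and the second is the \emph{Adams degree}. The corresponding shifts are $S$ and $\Sigma$, and differentials have degree $(1,0)$. We write $\Hom$ for the complex spanned by homogeneous maps of all bidegrees, and $V^\dual=\Hom(V,k)$. A space $V$ is \emph{locally finite} if it is finite-dimensional in each bidegree; then $V^{\dual\dual}=V$.

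\subsection{$A_\infty$-algebras and modules}

An \emph{augmented $A_\infty$-algebra} $A=k\oplus I$ is obtained by adjoining a strict unit to a non-unital $A_\infty$-algebra $I$. Its multiplications $m_n$, of degree $(2-n,0)$, are encoded by a differential on the tensor coalgebra
\[
BA=k\oplus\rbar A,\qquad \rbar A=\bigoplus_{n\geq1}(SI)^{\otimes n}.
\]
This is the \emph{bar construction}. It is spanned by words $[a_1|\cdots|a_n]$ with $a_i\in I$. The algebra $A$ is \emph{Adams connected} if $I$ is finite-dimensional in each Adams degree and lies entirely in positive, or entirely in negative, Adams degrees.

Let $R$ be an augmented DG algebra. An augmented $A_\infty$-morphism $A\to R$ is the same as a \emph{twisting cochain}: a map $\alpha\colon BA\to R$ of degree $(1,0)$ that kills $k$, takes values in the augmentation ideal, and satisfies $d\alpha=\alpha*\alpha$ in the convolution algebra $\Hom(BA,R)$. It is a \emph{quasi-isomorphism} if the chain map $\alpha_1\colon A\to R$, given by $1\mapsto1$ and $a\mapsto\alpha[a]$ for $a\in I$, is one.

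Put $C=BA$. By an \emph{$A$-module} we mean a strictly unital right $A_\infty$-module $M$. Its operations $m_n\colon M\otimes I^{\otimes(n-1)}\to M$ amount to a differential making $M\otimes C$ a right DG $C$-comodule, and $M\otimes C$ always carries this differential. A \emph{submodule} is a graded subspace stable under all the $m_n$. For example, $I$ is a submodule of $A$ with quotient $k$.

\begin{lemma}\label{lem:letter}
Let $A$ be an augmented $A_\infty$-algebra and $C=BA$.
\begin{enumerate}
\item[(a)] The map $[a_1|\cdots|a_n]\mapsto\pm a_1\otimes[a_2|\cdots|a_n]$, with suitable signs, gives an isomorphism of DG comodules $C/k\cong S(I\otimes C)$.
\item[(b)] The map $k\to A\otimes C$, $1\mapsto1\otimes[\;]$, is a quasi-isomorphism of DG comodules.
\end{enumerate}
\end{lemma}

\begin{proof}
In $A\otimes C=(1\otimes C)\oplus(I\otimes C)$, the second summand is a DG subcomodule with quotient $C$. The remaining component $\theta\colon C\to I\otimes C$ of the differential is a comodule map. It anticommutes with the differentials because $d^2=0$. By strict unitality, the only nonzero product $m_n(1,a_1,\dots,a_{n-1})$ is $m_2(1,a_1)=a_1$. So $\theta$ kills $[\;]$ and is given by the formula in (a) on all other words. This proves (a). It also exhibits $(A\otimes C)/k$ as a shifted cone of an isomorphism, which proves (b).
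\end{proof}

The same proof applies to left modules, with the last letter in place of the first.

\subsection{Semifree modules}

Let $R$ be an augmented DG algebra. A left DG $R$-module $P$ is \emph{semifree} if it is the union of DG submodules $0=P_0\subset P_1\subset\cdots$ with $P_{r+1}/P_r\cong R\otimes U_r$ for complexes of vector spaces $U_r$. For a right DG module $X$, let $B(X,R,P)=X\otimes BR\otimes P$ be the usual two-sided bar complex. Its augmentation
\[
\mu\colon B(X,R,P)\to X\otimes_RP
\]
sends $x\otimes[\;]\otimes p$ to $x\otimes p$ and kills $X\otimes\rbar R\otimes P$.

\begin{lemma}\label{lem:bar}
If $P$ is semifree, then $\mu$ is a quasi-isomorphism for every $X$.
\end{lemma}

\begin{proof}
For $P=R$, the subcomplex $X\otimes[\;]\otimes1$ maps isomorphically onto $X$. As in Lemma~\ref{lem:letter}, the quotient by this subcomplex is a shifted cone of the isomorphism that removes the last letter, so it is acyclic. Tensoring with $U$ gives the case $P=R\otimes U$. The inclusions $P_r\subset P_{r+1}$ split as maps of graded modules, so the five lemma gives the result for each $P_r$. Finally, both sides and cohomology commute with direct limits.
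\end{proof}

\section{The double Koszul dual}\label{sec:double}

In this section we construct the semifree filtration, deduce Theorem~\ref{thmA}, and examine its hypotheses. From now on $A=k\oplus I$ is an augmented $A_\infty$-algebra and $C=BA$.

\subsection{Separated modules}

The \emph{Koszul dual} of $A$ is the DG algebra $E=E(A)=C^\dual$, with augmentation ideal $J=(C/k)^\dual$. Every right DG $C$-comodule $Y$ is a right DG $E$-module. In Sweedler notation, the product and the action are
\[
(fg)(c)=\sum g(c')f(c''),\qquad yf=(-1)^{|f|}\sum y'f(y'').
\]
This product is the opposite of convolution. It is the composition product on endomorphisms of the right module $k$, so that $HE=\Ext_A(k_A,k_A)$ as in \cite[Section 2]{LPWZ}. For an $A$-module $M$ we obtain a right DG $E$-module
\[
FM=M\otimes C.
\]
Its dual is a left DG $E$-module, and $(Fk)^\dual={}_EE$.

\begin{definition}\label{def:sep}
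For an $A$-module $N$, put
\[
NI=\sum_{n\geq2}m_n(N\otimes I^{\otimes(n-1)}).
\]
This is a submodule, since for $n\geq2$ the Stasheff identity expresses $m_1m_n$ through values of the $m_u$ with $u\geq2$. Set $NI^0=N$ and $NI^{r+1}=(NI^r)I$. We say that $N$ is \emph{separated} if $\bigcap_rNI^r=0$. The algebra $A$ is \emph{separated} if the module $A$, or equivalently the module $AI=I$, is separated.
\end{definition}

For a DG algebra this is the usual condition on the powers of the ideal $I$.

\begin{proposition}\label{prop:key}
If $N$ is separated and $FN$ is locally finite, then $(FN)^\dual$ is a semifree left DG $E$-module.
\end{proposition}

\begin{proof}
Let $P_r\subset(FN)^\dual$ be the annihilator of the DG submodule $NI^r\otimes C$. In each bidegree the spaces $NI^r\otimes C$ are finite-dimensional and decrease with zero intersection, so they are eventually zero. Hence $\bigcup_rP_r=(FN)^\dual$. On $U=NI^r/NI^{r+1}$ all operations other than $m_1$ vanish, so $U\otimes C$ has the ordinary tensor product differential. As it is locally finite,
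\[
P_{r+1}/P_r\cong(U\otimes C)^\dual\cong E\otimes U^\dual.\qedhere
\]
\end{proof}

\subsection{The duality theorem}

We first define the morphism $A\to E(E)$; this needs no finiteness. Put $D=BE$, and let $\cop$ denote reversal of the coproduct, with the differential unchanged. As convolution algebras,
\[
\Hom(D,E)=(D\otimes C^{\cop})^\dual,\qquad \Hom(C,E(E))=(C\otimes D^{\cop})^\dual.
\]
Interchanging the factors shows that transposition, $\phi^t(c)(x)=(-1)^{|c||x|}\phi(x)(c)$, is a chain isomorphism between them satisfying $(\phi*\psi)^t=(-1)^{|\phi||\psi|}\psi^t*\phi^t$.

Let $\tau\colon D\to E$ be the twisting cochain of the identity of $E$; it sends $[f]$ to $f$ and kills words of other lengths. Put $\eta=-\tau^t$. Then
\[
d\eta=-(\tau*\tau)^t=\tau^t*\tau^t=\eta*\eta.
\]
Explicitly, for $c\in C$ and $f,f_i\in J$,
\begin{equation}\label{eq:eta}
\eta(c)[f]=\pm f(c),\qquad \eta(c)[f_1|\cdots|f_n]=0\quad(n\neq1).
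\end{equation}
So $\eta$ kills $k$ and lands in the augmentation ideal. It is therefore an $A_\infty$-morphism $A\to E(E)$, and \eqref{eq:eta} shows that it is natural in $A$.

\begin{theorem}\label{thm:double}
If $A$ is separated and $E$ is locally finite, then $\eta\colon A\to E(E(A))$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Since $I$ is locally finite, $\eta_1\colon I\to(\rbar E)^\dual$ is the dual of its transpose, a chain map $p\colon\rbar E\to I^\dual$. By \eqref{eq:eta}, $p$ kills words of length at least two and sends $[f]$, up to sign, to the restriction of $f$ to $SI$. Since $C$ is locally finite, the graded algebra $E$ is the tensor algebra on $(SI)^\dual$. Thus $p$ is surjective, and
\[
\ker p=S(J^2)\oplus\bigoplus_{n\geq2}(SJ)^{\otimes n}.
\]
Removing the last letter gives an isomorphism of complexes $\rbar E\cong SB(k,E,J)$, by the left-hand version of Lemma~\ref{lem:letter}(a) for $E$. It carries $\ker p$ onto the shifted kernel of the surjection
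\[
\mu\colon B(k,E,J)\to k\otimes_EJ=J/J^2.
\]

By Lemma~\ref{lem:letter}(a) for $A$, the module $FI$ is locally finite and $J$ is a shift of $(FI)^\dual$. So $J$ is semifree by Proposition~\ref{prop:key}, and $\mu$ is a quasi-isomorphism by Lemma~\ref{lem:bar}. Hence $\ker p$ is acyclic, and $p$ and $\eta_1$ are quasi-isomorphisms.
\end{proof}

\subsection{Finiteness conditions and examples}

We now compare our hypotheses with those of \cite[Definition 2.1]{LPWZ}. There, $A$ is called \emph{strongly locally finite} if $I$ is locally finite, lies in Adams degrees of one sign, and has its Adams components all bounded above or all bounded below. A DG algebra $A$ is \emph{weakly Adams connected} if $BA\otimes A$ is locally finite, all simple DG modules are shifts of $k$, and $A$ is an inverse limit of finite-dimensional DG bimodules.

\begin{lemma}\label{lem:cases}
In each of the following cases, $A$ is separated and $E$ is locally finite.
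\begin{enumerate}
\item[(a)] $A$ is Adams connected or, more generally, strongly locally finite.
\item[(b)] $A$ is a weakly Adams connected DG algebra.
\item[(c)] $E(E(A))$ is locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Adams degrees in $AI^r$ have absolute value at least $r$, so $A$ is separated. A word of given bidegree allows only finitely many sequences of Adams degrees for its letters, and then, by the one-sided bounds, only finitely many sequences of first degrees. So $C$ is locally finite.

(b) Local finiteness of $C$ is immediate. A finite-dimensional DG module has a composition series whose factors are shifts of $k$, so it is killed by a power of $I$. Hence the intersection of these powers kills the inverse limit $A$, and must be zero.

(c) As $BE$ is locally finite, so are $E$ and $C$. As graded spaces, $I$ is a quotient of $S^{-1}\rbar A$, and $NI$ is a quotient of $N\otimes S^{-1}\rbar A$. Thus for $r\geq1$, $AI^r$ is a quotient of $(S^{-1}\rbar A)^{\otimes r}$, the dual of the summand $(SJ)^{\otimes r}$ of $BE$. In any one bidegree these summands vanish for large $r$.
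\end{proof}

This completes the proof of Theorem~\ref{thmA}. The remaining two items show that its extra hypothesis is needed; they are not used later.

\begin{example}\label{ex:kk}
Let $A=k\times k$ in degree $(0,0)$, so that $I=ke$ with $e^2=e$. Then $C$ has one basis element $c_n=[e|\cdots|e]$ in each degree $(-n,0)$, $n\geq0$, and $E$ is locally finite. For $n\geq1$, $dc_n$ is an alternating sum of $n-1$ copies of $c_{n-1}$. It is $\pm c_{n-1}$ for even $n$ and zero for odd $n$. Hence $J$ is acyclic. So is $\rbar E$, whose filtration by length has subquotients $(SJ)^{\otimes n}$. Therefore $H(E(E(A)))=k$, whereas $\dim HA=2$.

The acyclicity of $\rbar(k\times k)$ is well known; see \cite[Section 3.1]{Bo} or \cite[Remark 5.25]{GLST}.
\end{example}

\begin{proposition}\label{prop:nec}
Suppose that $A$ lies in Adams degree zero, $m_1=0$, and $E$ is locally finite. Then $A$ is quasi-isomorphic to $E(E(A))$ if and only if $A$ is separated.
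\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:double}. For the other, note that $SI$ lies entirely in positive or entirely in negative degrees, since otherwise $C$ would be infinite-dimensional in degree zero. In the first case, each operation $m_n(-,a_2,\dots,a_n)$ with $n\geq2$ and $a_i\in I$ raises degree, so $A$ is separated.

In the second case $BE$ lies in non-negative degrees, so $H^0(BE)\subset BE$. Its dual $H^0(E(E))\cong A^0$ is finite-dimensional. Hence $H^0(BE)$ involves only words of length less than some $t$, and every product of $t$ elements of the augmentation ideal of $E(E)$ vanishes on it. Thus $A^0$ is local and $(I\cap A^0)^t=0$. Each of the above operations now lowers degree, except for multiplication by an element of $I\cap A^0$. So $AI^{st}$ lies in degrees at most $-s$, and $A$ is separated.
\end{proof}

\part{Duality for modules}

\section{The derived equivalence}\label{sec:equiv}

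In this section we recall the derived category and show that $F$ is the equivalence of Theorem~\ref{thmB}. Theorem~\ref{thm:double} plays no role.

\subsection{Derived categories}

For $A$-modules $M$ and $N$, let $\Hom^\infty_A(M,N)$ be the complex of graded comodule maps $M\otimes C\to N\otimes C$. Such maps correspond bijectively to linear maps $M\otimes C\to N$. Write $\Ext_A(M,N)$ for the bigraded cohomology of this complex. Its part of degree $(0,0)$ is the space of morphisms in the \emph{derived category} $\InfD(A)$; see \cite[4.2]{Ke01}. This category is triangulated by mapping cones, and a submodule $M'\subset M$ gives a triangle on $M'$, $M$ and $M/M'$.

Quasi-isomorphisms are already invertible in $\InfD(A)$. Indeed, let $M$ be acyclic, with $k$-linear contraction $h$. The boundary of $h\otimes1$ in $\Hom^\infty_A(M,M)$ is the identity plus a map that shortens words. It is therefore invertible, and $M\cong0$.

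Let $\thick_A(M)$ be the thick subcategory generated by the Adams shifts of $M$, and put $\InfD_{\per}(A)=\thick_A(A)$. The modules with finite-dimensional total cohomology form a thick subcategory $\InfD_{\fd}(A)$.

DG modules $X$ and $Y$ over an augmented DG algebra $R$ are also $A_\infty$-modules. Extending maps $X\otimes BR\to Y$ by $R$-linearity gives the usual identification of complexes
\begin{equation}\label{eq:hom}
\Hom^\infty_R(X,Y)=\Hom_R(B(X,R,R),Y).
\end{equation}
Under it, the inclusion $\phi\mapsto\phi\otimes1$ of $\Hom_R(X,Y)$ is composition with $\mu$.

\subsection{Perfect and finite-dimensional modules}

Comodule maps are $E$-linear, so $F$ is a DG functor from $A$-modules to $E$-modules. It induces a triangulated functor $F\colon\InfD(A)\to\InfD(E)$ that commutes with $\Sigma$. By Lemma~\ref{lem:letter}(b), $FA\cong k$.

\begin{proposition}\label{prop:ff}
Suppose that $A$ is separated and $E$ is locally finite. Then $F\colon\Ext_A(M,N)\to\Ext_E(FM,FN)$ is bijective for all $M$ and all $N\in\InfD_{\per}(A)$.
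\end{proposition}

\begin{proof}
The modules $N$ with this property form a thick subcategory stable under Adams shifts, so we may take $N=A$. By Lemma~\ref{lem:letter}(a), $FA$ is locally finite. Hence $FA=P^\dual$, where $P=(FA)^\dual$ is semifree by Proposition~\ref{prop:key}. A linear map between $C$-comodules is a comodule map if and only if it is $E$-linear, because the functionals in $E$ separate the elements of $C$. By \eqref{eq:hom} and tensor-Hom adjunction, the effect of $F$ on morphism complexes is therefore
\begin{align*}
\Hom^\infty_A(M,A)&=\Hom_E(FM,P^\dual)=(FM\otimes_EP)^\dual\\
&\xrightarrow{\ \mu^\dual\ }B(FM,E,P)^\dual=\Hom^\infty_E(FM,FA).
\end{align*}
This is a quasi-isomorphism by Lemma~\ref{lem:bar}.
\end{proof}

\begin{theorem}\label{thm:equiv}
If $A$ is Adams connected, then $F$ restricts to a triangulated equivalence $\InfD_{\per}(A)\to\InfD_{\fd}(E)$.
\end{theorem}

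\begin{proof}
Since $FA\cong k$, the functor $F$ maps $\InfD_{\per}(A)$ into $\InfD_{\fd}(E)$. It is fully faithful there by Lemma~\ref{lem:cases}(a) and Proposition~\ref{prop:ff}. Its essential image is thus a triangulated subcategory containing all shifts of $k$.

Assume that $J$ lies in negative Adams degrees; otherwise reverse the order on Adams degrees. Let $X\in\InfD_{\fd}(E)$. The part $X_{\leq j}$ of Adams degree at most $j$ is a submodule. On $X_j=X_{\leq j}/X_{\leq j-1}$ all operations involving $J$ vanish. So $X_j$ is quasi-isomorphic to its cohomology, a finite sum of shifts of $k$. Since $X_{\leq j}$ is acyclic for $j\ll0$, induction puts every $X_{\leq j}$ in the essential image. For $j\gg0$ the inclusion $X_{\leq j}\to X$ is a quasi-isomorphism.
\end{proof}

This proves Theorem~\ref{thmB}. The same proof works for strongly locally finite $A$.

\section{Application to the BGG correspondence}\label{sec:bgg}

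We finish by deducing Theorem~\ref{thmC}. Let $\InfD_{\fg}(A)$ be the thick subcategory generated by the modules with cohomology finitely generated over $HA$. Following \cite[Section 10]{LPWZ}, form the Verdier quotients
\[
\InfD(\proj A)=\InfD_{\fg}(A)/\thick_A(k),\qquad
\underline{\InfD_{\fg}}(E)=\InfD_{\fg}(E)/\InfD_{\per}(E).
\]
The two hypotheses below are part of the definition of a noetherian Artin-Schelter regular $A_\infty$-algebra \cite[Definition 9.2]{LPWZ}.

\begin{theorem}\label{thm:bgg}
Let $A$ be Adams connected, with $\dim\Ext_A(k,A)=1$ and $\InfD_{\fg}(A)=\InfD_{\per}(A)$. Then $HE$ is finite-dimensional, and $F$ induces a triangulated equivalence $\InfD(\proj A)\cong\underline{\InfD_{\fg}}(E)$.
\end{theorem}

\begin{proof}
The module $k$ lies in $\InfD_{\fg}(A)$, so it is perfect. Hence $C=Fk$ and its dual $E$ have finite-dimensional cohomology, and $\InfD_{\fg}(E)=\InfD_{\fd}(E)$. By Theorem~\ref{thm:equiv}, it remains to show that $C$ is isomorphic in $\InfD(E)$ to a shift of $E$.

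Keep the sign convention on $J$ from the previous proof. Let $X\in\InfD_{\fd}(E)$ be nonzero, and let $j$ be the top Adams degree of $HX$. The morphism $X\cong X_{\leq j}\to X_j$ shows that each nonzero homogeneous class of Adams degree $j$ has nonzero image under some morphism from $X$ to a shift of $k$. In particular, $\Ext_E(X,k)\neq0$.

Choose such a class for $X=C$. A representing cocycle defines a map $u\colon E'\to C$ from a shift $E'$ of $E$, and
\[
u^*\colon\Ext_E(C,k)\to\Ext_E(E',k)
\]
is nonzero. Its source is $\Ext_A(k,A)$ by Proposition~\ref{prop:ff}, and so is one-dimensional. Its target is one-dimensional by Lemma~\ref{lem:letter}(b) for $E$. Thus $u^*$ is bijective, and the cone $Z$ of $u$ has $\Ext_E(Z,k)=0$. Since $Z\in\InfD_{\fd}(E)$, it follows that $Z\cong0$.
\end{proof}

\end{document}
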